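\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ps}{\mathrm{p.s.}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sg}{\mathsf{g}}

\title{\textbf{Hamiltonian analysis in Poisson gauge theory with arbitrary space-time noncommutativity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poisson gauge theory is the semiclassical limit of noncommutative electrodynamics. Bascone and Kurkov showed that in $n$ dimensions it has $n-2$ physical degrees of freedom, provided the Poisson bivector is linear, unimodular and purely spatial. We remove all three hypotheses. For any smooth Poisson bivector we find the Hamiltonian, the constraints and their algebra in closed form. There are exactly two independent constraints, both of the first class, wherever a certain field-dependent metric is non-degenerate and the time slices are not null. When time is noncommutative, the Gauss law contains the Hamiltonian density. We also prove that smooth constrained data on a space-like slice have a local evolution, unique up to gauge transformations.
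\end{abstract}

\tableofcontents

\section{Introduction}

Poisson gauge theory (PGT) describes slowly varying $U(1)$ gauge fields on a noncommutative space-time~\cite{KV,K21,KS}. The noncommutativity enters through a Poisson bivector $\Theta^{\mu\nu}(x)$, which deforms both the gauge algebra and the Maxwell equations.

Such a deformation could change the number of physical degrees of freedom (d.o.f.). In the Dirac formalism~\cite{Dirac,HTZ} this number, per spatial point, is
\be\label{count}
N=n_1-n_2-\tfrac12\, n_3 ,
\ee
for $n_1$ fields subject to $n_2$ first class and $n_3$ second class independent constraints. Bascone and Kurkov~\cite{BK} obtained the Maxwell value $N=n-2$ under three hypotheses: $\Theta$ is linear in $x$, it is unimodular ($\partial_\mu\Theta^{\mu\nu}=0$), and it does not involve time. This excludes the $\kappa$-Minkowski space, all other models with $\Theta^{0k}\neq0$, and all non-linear brackets. The last hypothesis is essential to their proof, which relies on the separate gauge invariance of the magnetic energy of each time slice. For $\Theta^{0k}\neq0$ gauge transformations move the slices.

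Two later results of Kurkov are close to our problem. In~\cite{K25} the action used in~\cite{BK} was extended to all linear $\Theta$ by means of an integrating factor. In~\cite{K26}, again for linear $\Theta$, a different action, that of~\cite{KSS}, was mapped to the Maxwell action by a field redefinition. The latter result does not settle the count for the model of~\cite{BK,K25}, which remains non-linear in the same variables, see Eq.~\eqref{Lambda} below. For constant $\Theta$, a Dirac analysis of the Seiberg--Witten mapped model with external currents is given in~\cite{Cabrera}, and modified canonical formalisms for star products that are non-local in time were proposed in~\cite{GKL,Vass}. We know of no Dirac analysis of the full non-linear PGT beyond the class of~\cite{BK}.

In this paper we prove that \emph{for every Poisson bivector the PGT has $n-2$ physical d.o.f.\ on all regular configurations} (Theorem~\ref{T1}). Regularity is the explicit open condition~\eqref{regular}, and no expansion in $\Theta$ is made. A count of constraints does not by itself show that the initial data can be evolved. We therefore also prove \emph{local existence, and uniqueness up to gauge, for the smooth Cauchy problem} (Theorem~\ref{T2}).

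Sec.~\ref{S2} reviews the formalism and extends the action of~\cite{K25} to non-linear $\Theta$. The constraints are analysed in Sec.~\ref{S3} and the Cauchy problem in Sec.~\ref{S4}. We conclude in Sec.~\ref{S5}. The identities used along the way are proved in Appendices~\ref{AppA}--\ref{AppC}.

\section{Basics of the Poisson gauge formalism}\label{S2}

We work on $\mathcal M=\mathbb R^n$, $n\geq2$, and all functions are smooth. Greek indices and $a,b,c,d$ run from $0$ to $n-1$, while $i,j,k$ are spatial. The indices $a,b,c,d$ are moved with $\eta=\mathrm{diag}(+1,-1,\dots,-1)$. A bar denotes the inverse matrix and a dot denotes $\partial_0$.

\subsection*{a. Poisson structures and symplectic embeddings}

Let $\Theta$ be any Poisson bivector on $\mathcal M$. We write
\be
\{f,g\}=\Theta^{\mu\nu}\partial_\mu f\,\partial_\nu g,\qquad \xi^\mu_f:=\{x^\mu,f\}.
\ee
By the local realisation theorem of Weinstein and Karasev~\cite{Weinstein,Karasev}, this bracket extends to a non-degenerate Poisson bracket on a neighbourhood $\cU$ of $\mathcal M\times\{0\}$ in $\mathcal M\times\mathbb R^n$, of the form
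\be\label{emb}
\{x^\mu,x^\nu\}_\cU=\Theta^{\mu\nu}(x),\qquad \{x^\mu,p_\nu\}_\cU=\gamma^\mu_\nu(x,p),\qquad \{p_\mu,p_\nu\}_\cU=0,
\ee
with $\gamma(x,0)=\mathbb I$. We fix one such extension, as in~\cite{K21,KS}. The vector fields
\be
V^\nu:=\{x^\nu,\cdot\,\}_\cU=\gamma^\nu_\mu\,\partial_p^\mu+\Theta^{\nu\mu}\partial_\mu,\qquad \partial_p^\mu:=\partial/\partial p_\mu,
\ee
span an involutive distribution transverse to $p=0$. After shrinking $\cU$, each leaf meets $p=0$ at a single point $(y,0)$. The resulting functions $y^a(x,p)$ obey
\be\label{ybr}
\{x^\mu,y^a\}_\cU=0,\qquad \{y^a,y^b\}_\cU=-\Theta^{ab}(y),\qquad \{y^a,p_\mu\}_\cU=:\bar\rho^a_\mu .
\ee
Indeed, the second bracket is constant along the leaves by the Jacobi identity, and at $p=0$ we have $\bar\rho=\mathbb I$ and $\partial_p^\nu y^b=-\Theta^{\nu b}$. We take $\cU$ connected, with $\gamma$ and $\bar\rho$ invertible.

The Jacobi identities for the triples $(x,x,p)$, $(x,y,p)$ and $(x,p,p)$ read
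\begin{align}
V^\nu\gamma^\sigma_\lambda-V^\sigma\gamma^\nu_\lambda&=\gamma^\mu_\lambda\,\partial_\mu\Theta^{\nu\sigma},\label{J1}\\
V^\nu\rho^\mu_a+\rho^\lambda_a\,\partial_p^\mu\gamma^\nu_\lambda&=0,\label{J2}\\
\gamma^\mu_\alpha\,\partial_\mu\gamma^\nu_\beta-\gamma^\mu_\beta\,\partial_\mu\gamma^\nu_\alpha&=0.\label{J3}
\end{align}
The first two are the master equations of~\cite{K21}. For linear $\Theta$ one can use the $x$-independent matrices of~\cite{BK,KKV}, and $y^a$ are then the gauge-invariant coordinates of~\cite{KSS,BKK}.

\subsection*{b. General construction}

A gauge field is a function $A_\mu(x)$ whose graph $\Gamma_A=\{p=A(x)\}$ lies in $\cU$. In field-theoretical formulae $\gamma$ and $\rho$ are evaluated at $p=A(x)$, and $\partial_\mu$ is the total derivative. The gauge transformations and the field strength are~\cite{K21}
\begin{gather}
\delta_fA_\mu=\gamma^\nu_\mu\,\partial_\nu f+\{A_\mu,f\}=Q^\nu_\mu\,\partial_\nu f,\qquad Q^\nu_\mu:=\gamma^\nu_\mu-\Theta^{\nu\lambda}\partial_\lambda A_\mu,\\
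\cF_{ab}=\rho^\alpha_a\rho^\beta_b\big(\gamma^\sigma_\alpha\,\partial_\sigma A_\beta-\gamma^\sigma_\beta\,\partial_\sigma A_\alpha+\{A_\alpha,A_\beta\}\big).
\end{gather}
With $M:=(\det\gamma\,\det\rho)^{-1}>0$, they satisfy
\be\label{cov}
[\delta_f,\delta_g]=\delta_{\{f,g\}},\qquad \delta_f\cF_{ab}=\{\cF_{ab},f\},\qquad \delta_fM=\partial_\mu(\xi_f^\mu M).
\ee
The first two relations are known~\cite{K21}, and the third was found in~\cite{K25} for linear $\Theta$. Appendix~\ref{AppA} proves all three for every $\Theta$. It follows that the action
\be\label{action}
S[A]=\int\dd^nx\,\sL,\qquad \sL=-\tfrac14\,M\,\cF_{ab}\cF^{ab},
\ee
is gauge-invariant, because
\be\label{dens}
\delta_f\sL=\partial_\mu(\xi^\mu_f\sL).
\ee
For linear $\Theta$ this is the action of~\cite{K25}. If $\Theta$ is also unimodular, then $M=1$ and we recover the action of~\cite{BK}.

Let $\cE^\sigma=\delta S/\delta A_\sigma$, and put
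\be
\cG^{\mu\nu}:=\frac{\partial\sL}{\partial(\partial_\mu A_\sigma)}\,Q^\nu_\sigma-\Theta^{\mu\nu}\sL .
\ee
Eq.~\eqref{dens} says that $Q^\nu_\sigma\cE^\sigma\partial_\nu f+\partial_\mu(\cG^{\mu\nu}\partial_\nu f)=0$ for all $f$. Hence, off shell,
\be\label{noether}
\cG^{\mu\nu}=-\cG^{\nu\mu},\qquad Q^\nu_\sigma\,\cE^\sigma=-\partial_\mu\cG^{\mu\nu}.
\ee

\subsection*{c. Regular configurations}

Introduce
\be
e^\mu_a:=\rho^\alpha_a\,Q^\mu_\alpha,\qquad \sg^{\mu\nu}:=\eta^{ab}e^\mu_ae^\nu_b .
\ee
Metrics of this kind are familiar from emergent gravity~\cite{Rivelles,Yang,Steinacker}. We call a configuration \emph{regular} if
\be\label{regular}
\sg^{00}\neq0\qquad\text{and}\qquad\det Q\neq0 .
\ee
The second condition says that $\sg^{\mu\nu}$ is non-degenerate, and hence Lorentzian. Both conditions are open in $(x,A,\partial A)$ and hold at $A=0$, where $\sg^{\mu\nu}=\eta^{\mu\nu}$.

To see the role of this metric, shift $\partial_\mu A_\sigma$ by $\zeta_\mu\tau_\sigma$. Since $\Theta^{\mu\nu}\zeta_\mu\zeta_\nu=0$, the change of $\cF$ is exactly linear:
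\be\label{rankone}
\cF_{ab}\to\cF_{ab}+\hat\zeta_a\hat\tau_b-\hat\zeta_b\hat\tau_a,\qquad \hat\zeta_a=e^\mu_a\zeta_\mu,\quad\hat\tau_a=\rho^\sigma_a\tau_\sigma .
\ee
Up to invertible factors, the principal symbol of the field equations is therefore
\be\label{symbol}
\hat\zeta^2\,\eta^{ab}-\hat\zeta^a\hat\zeta^b,\qquad \hat\zeta^2=\sg^{\mu\nu}\zeta_\mu\zeta_\nu ,
\ee
which is the Maxwell symbol of $\sg^{\mu\nu}$.

\section{Hamiltonian constraint analysis}\label{S3}

Let $\Sigma$ be the slice $x^0=t$. We write $\int$ for $\int_\Sigma\dd^{n-1}x$, and $\phi[\varphi]=\int\varphi\,\phi$. In this section test functions and gauge parameters have compact spatial support. The phase space bracket is normalised by $\{A_\mu(x),\Pi^\nu(x')\}_\ps=\delta^\nu_\mu\,\delta^{n-1}(x-x')$.

\subsection*{a. Canonical Hamiltonian and primary constraints}

Since $\Theta^{00}=0$, the quantities
\be
q_\mu:=Q^0_\mu=\gamma^0_\mu-\Theta^{0k}\partial_kA_\mu,\qquad u_a:=\rho^\mu_aq_\mu,\qquad u^2=\sg^{00}
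\ee
contain no velocities. By~\eqref{rankone}, the field strength is affine in the velocities:
\be\label{Fsplit}
\cF_{ab}=u_aw_b-u_bw_a+\cB_{ab},\qquad w_a:=\rho^\mu_a\dot A_\mu,\qquad \cB_{ab}:=\cF_{ab}\big|_{\dot A=0}.
\ee
Put $r^b:=u_a\cB^{ab}$, so that $u\cdot r=0$, and $\chi:=u\cdot w$. Then
\be
\sL=-\tfrac12M\,(u^2w^2-\chi^2)-M\,r\cdot w-\tfrac14M\,\cB_{ab}\cB^{ab},
\ee
and the momenta $\Pi^\mu=\partial\sL/\partial\dot A_\mu$ are given by
\be\label{mom}
\pi^a:=\bar\rho^a_\mu\Pi^\mu=-M\big[(u^2\eta^{ab}-u^au^b)\,w_b+r^a\big].
\ee

Assume $u^2\neq0$. The matrix $u^2\eta^{ab}-u^au^b$ then has kernel $\mathbb Ru$ and image $u^\perp$. Thus there is exactly one primary constraint per point,
\be\label{phi1}
\phi^1:=q_\mu\Pi^\mu=u\cdot\pi\approx0 .
\ee
This assumption is sharp for $n\geq3$, since at $u^2=0$ the rank of that matrix falls from $n-1$ to at most one.

We now extend the canonical Hamiltonian off the surface $\phi^1=0$. The auxiliary density
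\be\label{Lprime}
\sL':=\sL-\tfrac12M\chi^2
\ee
is non-degenerate in the velocities, and its Legendre transform is
\be\label{Ham}
\cH=-\frac{(\pi+Mr)^a(\pi+Mr)_a}{2Mu^2}+\frac M4\,\cB_{ab}\cB^{ab},\qquad H:=\int\cH .
\ee
The corresponding velocity $v_\mu:=\partial\cH/\partial\Pi^\mu$ satisfies
\be\label{chiphi}
\phi^1=-Mu^2\,\chi\big|_{\dot A=v}.
\ee
So on $\phi^1=0$ the densities $\sL$ and $\sL'$ agree at $\dot A=v$, together with their first derivatives. Hence $H$ restricts there to the canonical Hamiltonian of~\eqref{action}. The general solution of~\eqref{mom} and the primary Hamiltonian are
\be\label{velo}
\dot A_\mu=v_\mu+\lambda\,q_\mu,\qquad H_{\mathrm p}=H+\phi^1[\lambda],
\ee
with a multiplier $\lambda(x)$.

By~\eqref{Fsplit}, $\cF$ does not depend on $\lambda$. Neither does $\det Q$, because $\lambda$ only adds $\lambda\Theta^{0k}Q^0_\mu$ to $Q^k_\mu$. Regularity is therefore a condition on the pair $(A,\Pi)$.

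\subsection*{b. Secondary constraints}

Define
\be\label{phi2}
\cD^\nu:=\big(\gamma^\nu_\mu-\Theta^{\nu k}\partial_kA_\mu\big)\Pi^\mu+\Theta^{0\nu}\,\cH,\qquad \phi^2:=\partial_k\cD^k .
\ee
Note that $\cD^0=\phi^1$. When $\Pi$ is given by~\eqref{mom} we have $\cD^\nu=\cG^{0\nu}$, so~\eqref{noether} yields
\be\label{gauss}
q_\sigma\,\cE^\sigma=\phi^2 .
\ee
For a space-time function $f$, set
\be\label{Gf}
G_f:=-\int\cD^\nu\partial_\nu f=\phi^2[f]-\phi^1[\dot f].
\ee

In Appendix~\ref{AppB} we prove two identities, which hold at every phase space point with $u^2\neq0$:
\begin{align}
\frac{\partial G_f}{\partial t}+\{G_f,H\}_\ps&=-\phi^1[c_f],\label{key1}\\
\{G_f,G_g\}_\ps&=G_{\{f,g\}}+\phi^1\big[\xi^0_g\,c_f-\xi^0_f\,c_g\big].\label{key2}
\end{align}
Here $\partial/\partial t$ acts on all explicit time dependence, including that of $\Theta$, $\gamma$ and $\rho$. The coefficient
\be\label{cf}
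c_f:=\frac{1}{u^2}\big(\delta_f\chi-\{\chi,f\}\big)\Big|_{\dot A=v}
\ee
is a local function on the phase space, as shown in the same appendix. Relating constraints to the Noether charges of a local symmetry is a standard idea, see e.g.~\cite{LW}.

On $\Sigma$ the choice $f=\varphi(\mathbf x)$ gives $G_f=\phi^2[\varphi]$, and the choice $f=(x^0-t)\varphi(\mathbf x)$ gives $G_f=-\phi^1[\varphi]$. Let $\doteq$ denote equality up to terms linear in $\phi^1$ and its spatial derivatives. With these choices Eq.~\eqref{key2} becomes
\be\label{algebra}
\begin{aligned}
\{\phi^1[\varphi_1],\phi^1[\varphi_2]\}_\ps&=-\phi^1\big[\Theta^{0k}(\varphi_1\partial_k\varphi_2-\varphi_2\partial_k\varphi_1)\big],\\
\{\phi^1[\varphi_1],\phi^2[\varphi_2]\}_\ps&\doteq-\phi^2\big[\Theta^{0k}\varphi_1\partial_k\varphi_2\big],\\
\{\phi^2[\varphi_1],\phi^2[\varphi_2]\}_\ps&\doteq\phi^2\big[\Theta^{jk}\partial_j\varphi_1\partial_k\varphi_2\big].
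\end{aligned}
\ee
The same choices in~\eqref{key1}, combined with~\eqref{algebra}, give the total time derivatives generated by $H_{\mathrm p}$:
\be\label{stab}
\dot\phi^1\doteq\phi^2,\qquad \dot\phi^2\doteq-\partial_k\big(\lambda\,\Theta^{0k}\phi^2\big).
\ee

\begin{theorem}\label{T1}
Let $\Theta$ be any smooth Poisson bivector on $\mathbb R^n$. Where $\sg^{00}\neq0$, the Dirac procedure for the action~\eqref{action} yields the constraints $\phi^1$ and $\phi^2$ and no others, and both are of the first class. On regular configurations they are independent, and
\be
N=n-2 .
\ee
\end{theorem}

\noindent\textbf{Proof.} By~\eqref{stab}, the stability of $\phi^1$ is equivalent to $\phi^2\approx0$. The stability of $\phi^2$ then holds for every $\lambda$, so the procedure stops. By~\eqref{algebra} all brackets of constraints vanish weakly. To check independence, we compute
\be
\frac{\delta}{\delta\Pi^\mu}\big(\phi^1[\varphi_1]+\phi^2[\varphi_2]\big)=\big(Q^0_\mu\,\varphi_1-Q^k_\mu\,\partial_k\varphi_2\big)\big|_{\dot A=v}.
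\ee
If $\det Q\neq0$, this vanishes only for $\varphi_1=0$ and constant $\varphi_2$, and compact support forces $\varphi_2=0$. Thus $(n_1,n_2,n_3)=(n,2,0)$ in~\eqref{count}. Q.E.D.

\medskip
\noindent\textbf{Remark.} The argument extends to any density $\sL=M\,\mathcal K(Y,\cF)$, where $Y^a(x):=y^a(x,A(x))$, for instance to one of Born--Infeld type. Such a density obeys~\eqref{dens}, since $\delta_fY^a=\{Y^a,f\}$ by~\eqref{DeltaV}. It is also unchanged by $\dot A\to\dot A+\lambda q$. Suppose that its velocity Hessian has the maximal rank $n-1$ and that $u^2\neq0$. Then~\eqref{Lprime} has a locally invertible Legendre map, and~\eqref{chiphi} holds. Appendix~\ref{AppB} uses no other property of $\sL$. So Theorem~\ref{T1} remains valid locally in the velocities, with $\cH$ the Legendre transform of $\sL'$.

\subsection*{c. Generating properties of the constraints}

From~\eqref{phi2} and~\eqref{Gf} we get $\{G_f,A_\mu\}_\ps=\delta_fA_\mu|_{\dot A=v}$. For the general velocity~\eqref{velo} this gives
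\be
\delta_fA_\mu=\big\{G_f-\phi^1[\lambda\,\xi_f^0],\,A_\mu\big\}_\ps .
\ee
A gauge transformation displaces the fields in time by $\xi^0_f$, which is why $\cH$ appears in the Gauss law~\eqref{phi2}.

If $\Theta^{0k}=0$, then $\xi^0_f=0$ and $\{G_f,G_g\}_\ps=G_{\{f,g\}}$ holds strongly. In the setting of~\cite{BK} one has moreover $\sg^{00}=1$, $\phi^1=\Pi^0$ and $\phi^2=\partial_k(Q^k_j\Pi^j)+\{A_0,\Pi^0\}$. Our constraint surface and generators then coincide with theirs.

\subsection*{d. The $\kappa$-Minkowski case}

Let $\Theta^{0j}=\ell x^j$ and $\Theta^{jk}=0$, with $\ell=1/\kappa$. Eqs.~\eqref{ybr}--\eqref{J3} are solved on all of $\mathbb R^{2n}$ by
\begin{gather}
\gamma^0_0=1,\qquad\gamma^0_j=-\ell p_j,\qquad\gamma^j_\mu=\delta^j_\mu,\qquad \rho=\mathrm{diag}\big(1,e^{\ell p_0},\dots,e^{\ell p_0}\big),\nonumber\\
y^0=x^0+\ell\,p_kx^k,\qquad y^j=e^{-\ell p_0}x^j .
\end{gather}
Therefore $M=e^{-(n-1)\ell A_0}$ and
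\be
q_0=1-\ell x^k\partial_kA_0,\qquad q_j=-\ell\,(A_j+x^k\partial_kA_j),\qquad \sg^{00}=q_0^2-e^{2\ell A_0}q_jq_j .
\ee
To all orders in $\ell$, the constraints are
\be
\phi^1=q_0\Pi^0+q_j\Pi^j,\qquad\phi^2=\partial_k\big(\Pi^k+\ell\,x^k\,\cH\big).
\ee
In particular, four-dimensional $\kappa$-Minkowski electrodynamics has two physical d.o.f.\ on regular configurations.

\section{Cauchy problem}\label{S4}

We first pass to gauge-invariant variables, in which the field equations become symmetric hyperbolic. We then reconstruct $A$.

\subsection*{a. Gauge-invariant variables}

For a function $h$ on $\cU$ put $X_h=\{h,\cdot\,\}_\cU$, and define the symplectic form by $\iota_{X_h}\omega=\dd h$. The kernel of $\dd y$ is spanned by the $V^\nu$, and $V^\nu(p_\mu-A_\mu)=Q^\nu_\mu$ on $\Gamma_A$. So the $y^a$ are local coordinates on $\Gamma_A$ precisely when $\det Q\neq0$. In that case we write
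\be
\omega|_{\Gamma_A}=F=\tfrac12F_{ab}(y)\,\dd y^a\wedge\dd y^b .
\ee
This closed form is the invariant field strength of~\cite{KSS}. In Appendix~\ref{AppC} we show that, with $\Theta=\Theta(y)$, $R:=(1+F\Theta)^{-1}$ and $J:=\sqrt{\det(1+F\Theta)}$,
\be\label{SW}
\cF=RF,\qquad e^\mu_a\,\partial_\mu Y^b=R_a{}^b,\qquad M\,|\dd^nx|=J\,|\dd^ny| .
\ee
Locally the action therefore equals $\int\dd^ny\,\Lambda$, where
\be\label{Lambda}
\Lambda(y,F)=-\tfrac14\,J\,(RF)_{ab}(RF)^{ab}.
\ee
For constant $\Theta$ these are the known formulae of the semiclassical Seiberg--Witten map~\cite{SW,Yang}. The relation between the field strengths of PGT was studied in~\cite{DKV}, and the next step parallels the treatment of the action of~\cite{KSS} in~\cite{K26}.

Any variation of $A$ can be written as $\delta A_\mu=Q^\nu_\mu\varepsilon_\nu$. It moves $\Gamma_A$ along $\varepsilon_\nu V^\nu$, which preserves $y$. Since $\iota_{V^\nu}\omega=\dd x^\nu$, Cartan's formula gives, at fixed $y$,
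\be\label{varF}
\delta F=\dd\varepsilon,\qquad\varepsilon=\varepsilon_\nu\,\dd x^\nu .
\ee
Define the antisymmetric $P^{ab}$ by $\delta\Lambda=\frac12P^{ab}\delta F_{ab}$, and compare the two expressions for $\delta S$. We find that $Q^\nu_\sigma\cE^\sigma$ and $-\partial_aP^{ab}$ are the components of one vector density, in the coordinates $x$ and $y$ respectively. Hence $A$ solves the field equations if and only if
\be\label{red}
\dd F=0,\qquad\partial_aP^{ab}=0 .
\ee
These equations keep their form in any coordinates on the $y$-space, if $\Lambda$ is treated as a density.

Finally, for any covectors $\zeta$ and $\tau$, Appendix~\ref{AppC} gives
\be\label{hess}
\frac{\dd^2}{\dd s^2}\Lambda(y,F+s\,\zeta\wedge\tau)\Big|_{s=0}=-J\,\big[\sg(\zeta,\zeta)\,\sg(\tau,\tau)-\sg(\zeta,\tau)^2\big].
\ee

\subsection*{b. Existence and uniqueness}

\begin{theorem}\label{T2}
Let $(A,\Pi)$ be smooth data near a point $x_*\in\Sigma$, with $\phi^1=\phi^2=0$, $\sg^{00}>0$ and $\det Q\neq0$. Then the equations $\cE^\sigma=0$ have a smooth solution with these data in a space-time neighbourhood of $x_*$. Any two such solutions are gauge equivalent near $x_*$: they are joined by a smooth family $A^{(s)}$, $0\le s\le1$, with $\partial_sA^{(s)}=\delta_{f_s}A^{(s)}$.
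\end{theorem}

We use the following standard result~\cite{Kato,Taylor}. Consider a system $S^\mu(z,U)\,\partial_\mu U=S(z,U)$ with smooth coefficients, symmetric matrices $S^\mu$ and positive definite $S^0$. For smooth data near a point of $z^0=0$ it has a smooth solution near that point, and any two smooth solutions agree near that point.

\medskip
\noindent\textbf{Proof.} All statements are local. Let $I\subset\cU$ be the graph of the initial value of $A$ over $\Sigma$. Choose any extension $A^\circ$ of the data with $\dot A^\circ=v$ on $\Sigma$, and let $F^\circ$ be its invariant field strength. Then $\tilde\Sigma=y(I)$ is a hypersurface in the $y$-space. By~\eqref{velo} and~\eqref{SW}, every field with the given data has $F=F^\circ$ at the points of $\tilde\Sigma$.

\smallskip
\emph{Step 1: solving for $F$.} Since $\sg^{00}>0$, there are coordinates $z$ on the $y$-space in which $\tilde\Sigma=\{z^0=0\}$ and the metric of $A^\circ$ equals $\eta$ at the base point. In these coordinates put $E_i=F_{0i}$ and $B_{ij}=F_{ij}$.

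By~\eqref{hess}, the Hessian of $\Lambda$ in $F$ at the base point agrees on decomposable two-forms with
\be\label{Maxhess}
c\,\Big(\sum_i\delta E_i^2-\sum_{i<j}\delta B_{ij}^2\Big),\qquad c>0 .
\ee
Every quadratic form on two-forms is the sum of an algebraic curvature tensor and a totally antisymmetric tensor. The latter vanishes on decomposable forms, while the former is determined by its values on them. So the Hessian differs from~\eqref{Maxhess} by $\alpha^{abcd}\delta F_{ab}\delta F_{cd}$, with $\alpha$ totally antisymmetric. We subtract $\frac12\alpha^{abcd}F_{ab}F_{cd}$, with this constant $\alpha$, from $\Lambda$. For closed $F$ this leaves $\partial_aP^{ab}$ unchanged, and the Hessian at the base point becomes~\eqref{Maxhess}.

Now $D^i:=\partial\Lambda/\partial E_i$ can be solved for $E$. The function $h(z,U):=D^iE_i-\Lambda$ of $U=(D^i,B_{i<j})$ has a positive definite Hessian $h_{UU}$ near the base point. We have $E_i=\partial h/\partial D^i$, and we put $H^{ij}=-H^{ji}:=\partial h/\partial B_{ij}$ for $i<j$. The system~\eqref{red} splits into
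\begin{gather}
\partial_0D^j=\partial_iH^{ij},\qquad\partial_0B_{ij}=\partial_iE_j-\partial_jE_i,\label{evol}\\
\partial_jD^j=0,\qquad\partial_{[i}B_{jk]}=0.\label{constr}
\end{gather}
Eqs.~\eqref{evol} have the form $\partial_0U=C^i\partial_i(h_U)$. The constant matrix $C^i$ is symmetric, since it represents the bilinear form $E'_jH^{ij}+E_jH'^{\,ij}$. Following~\cite{FL}, we multiply by $h_{UU}$ and obtain a symmetric hyperbolic system. It has a unique local solution with the initial values of $F^\circ$.

The left-hand sides of~\eqref{constr} are independent of $z^0$ by~\eqref{evol}. The second one vanishes initially because $F^\circ$ is closed. The first one is initially the component of $Q^\nu_\sigma\cE^\sigma[A^\circ]$ normal to the slice. By~\eqref{gauss} it is a multiple of $\phi^2=0$. Thus~\eqref{red} has a unique local solution $F$ with the required initial values.

\smallskip
\emph{Step 2: reconstructing $A$.} Consider the closed form $\Omega:=\omega-y^*F$ on $\cU$. If $\iota_Z\Omega=0$, then $Z=m_bX_{y^b}$ with $m_b=(Zy^a)F_{ab}$. By~\eqref{ybr} this gives $m(1+\Theta F)=0$. That matrix is invertible near the base point, so $Z=0$ and $\Omega$ is symplectic.

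At the points of $I$, the form $\Omega$ vanishes on the tangent spaces of $\Gamma_{A^\circ}$. These are spanned by $TI$ and $W=\partial_0+v_\mu\partial_p^\mu$. Hence $\iota_W\Omega$ is conormal to $I$, and there is a function $K$ with $K|_I=0$ and $\dd K=\iota_W\Omega$ along $I$.

Let $\Gamma$ be the submanifold swept out by $I$ under the $\Omega$-Hamiltonian flow of $K$. The flow preserves $\Omega$ and $K$, and both vanish on $I$, so $\Omega|_\Gamma=0$. Along $I$ the tangent spaces of $\Gamma$ are those of $\Gamma_{A^\circ}$. Therefore $\Gamma$ is the graph of a field $A$ with the given data and with $\det Q\neq0$. Its invariant field strength is $F$, so it solves the field equations.

\smallskip
\emph{Step 3: uniqueness.} Let $A^{(0)}$ and $A^{(1)}$ be solutions with the given data. By Step~1 both have the invariant field strength $F$. Their graphs are thus $\Omega$-Lagrangian and contain $I$. For $m=0,1$ choose a function $K_m$ vanishing on $\Gamma_{A^{(m)}}$, whose $\Omega$-Hamiltonian vector field equals $\partial_0+\dot A^{(m)}_\mu\partial^\mu_p$ there.

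Sweep out $I$ by the flow of $(1-s)K_0+sK_1$. As in Step~2, this gives a smooth family of $\Omega$-Lagrangian graphs $A^{(s)}$, which joins the two solutions. The initial velocities are all of the form~\eqref{velo}, so $\det Q\neq0$ on $\Sigma$. By compactness of $[0,1]$, the family is defined, with $\det Q\ne0$, on a common ball around $x_*$.

Write $\partial_sA^{(s)}_\mu=Q^\nu_\mu\varepsilon_\nu$. All members of the family have the same $F$, so $\dd\varepsilon=0$ by~\eqref{varF}. By the Poincar\'e lemma $\varepsilon=\dd f_s$, that is, $\partial_sA^{(s)}=\delta_{f_s}A^{(s)}$. Q.E.D.

\medskip
\noindent\textbf{Remark.} The invariant data $(D,B)$ obey only the Maxwell constraints~\eqref{constr}. Indeed, take any solution of~\eqref{constr} whose value at the base point is close to the one above, and evolve it by~\eqref{evol}. The new form $\Omega$ has a Lagrangian plane at the base point close to the old one. By Darboux's theorem this plane is tangent to a Lagrangian submanifold, which is the graph of a solution $A$.

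\section{Conclusions}\label{S5}

The count $N=n-2$ of~\cite{BK} does not depend on the bivector being linear, unimodular or spatial. For every Poisson bivector, the action~\eqref{action} has on regular configurations the Hamiltonian~\eqref{Ham} and the two first class constraints~\eqref{phi1} and~\eqref{phi2}. Noncommutativity of time changes their structure. The primary constraints no longer commute strongly, the mixed bracket in~\eqref{algebra} is proportional to the Gauss law modulo $\phi^1$, and the Gauss law contains the Hamiltonian density.

On space-like slices, all smooth regular data obeying the constraints can be evolved locally, uniquely up to gauge. For a non-zero covector which is null for $\sg^{\mu\nu}$, the symbol~\eqref{symbol} has an $(n-1)$-dimensional kernel containing one gauge direction. So the $n-2$ polarisations share a single characteristic cone on any background with $\det Q\neq0$. For constant $\Theta$, at first order, this independence of polarisation was observed in~\cite{GJPP}.

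We make no claim about the number of d.o.f.\ where~\eqref{regular} fails. Theorem~\ref{T2} is local, and whether regular data can evolve to such configurations is left open.

\appendix

\section{Proof of the relations~\eqref{cov}}\label{AppA}

Put $\Delta_f:=\delta_f-\{\,\cdot\,,f\}$. Let $h$ be a function on $\cU$, which may also depend on the field. The chain rule gives
\be\label{DeltaV}
\Delta_f\big(h|_{\Gamma_A}\big)=\big((\delta_f+X_f)h\big)\big|_{\Gamma_A},\qquad X_f=\partial_\nu f\,V^\nu .
\ee

\emph{Closure.} Since $[X_f,X_g]=X_{\{f,g\}}$, Eq.~\eqref{DeltaV} gives $[\Delta_f,\Delta_g]A=\Delta_{\{f,g\}}A$. The variations commute with the total derivatives $\xi_f=\{\,\cdot\,,f\}$, and $[\xi_f,\xi_g]=-\xi_{\{f,g\}}$. The first relation follows.

\emph{Covariance.} Let $\psi_a:=\rho^\mu_a(x,p)\,(p_\mu-A_\mu(x))$. On $\Gamma_A$ we have
\be\label{psibr}
\{\psi_a,\psi_b\}_\cU=\cF_{ab},\qquad\{x^\mu,\psi_a\}_\cU=e^\mu_a,\qquad\{y^b,\psi_a\}_\cU=\delta^b_a .
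\ee
A direct calculation gives
\be
(\delta_f+X_f)(p_\mu-A_\mu)=\big[\gamma^\nu_\mu(x,p)-\gamma^\nu_\mu(x,A)\big]\partial_\nu f .
\ee
Together with~\eqref{J2}, this shows that $(\delta_f+X_f)\psi_a$ vanishes to second order on $\Gamma_A$. The operator $\delta_f+X_f$ is a derivation of $\{\,,\}_\cU$. Hence $\Delta_f\cF_{ab}=0$ by~\eqref{DeltaV} and~\eqref{psibr}.

\emph{The factor $M$.} Contracting~\eqref{J2} with $\bar\rho^a_\mu$ and~\eqref{J1} with $\bar\gamma^\lambda_\sigma$, we obtain on $\cU$
\begin{align}
V^\nu\ln\det\rho&=-\partial_p^\lambda\gamma^\nu_\lambda,\\
V^\nu\ln\det\gamma&=\partial_p^\lambda\gamma^\nu_\lambda+\Theta^{\sigma\mu}\,\bar\gamma^\lambda_\sigma\,\partial_\mu\gamma^\nu_\lambda+\partial_\mu\Theta^{\nu\mu}.
\end{align}
By~\eqref{J3}, $\bar\gamma^\lambda_\sigma\partial_\mu\gamma^\nu_\lambda$ is symmetric in $\sigma$ and $\mu$, so the middle term vanishes. Thus $V^\nu M=M\,\partial_\mu\Theta^{\mu\nu}$. By~\eqref{DeltaV} this means $\Delta_fM=M\,\partial_\mu\xi^\mu_f$, which is the third relation. Q.E.D.

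\section{Proof of the identities~\eqref{key1} and~\eqref{key2}}\label{AppB}

Fix a phase space point $(A,\Pi)$ on $\Sigma$. Extend $A$ off $\Sigma$ in any way such that $\dot A=v$ on $\Sigma$.

\medskip
\noindent\textbf{Remark \#1.} The derivation $\Delta_f$ acts by
\be
\Delta_fx^\mu=-\xi^\mu_f,\quad\ \Delta_fA_\mu=\gamma^\nu_\mu\partial_\nu f,\quad\ \Delta_f\,\partial_\lambda A_\mu=\partial_\lambda(\gamma^\nu_\mu\partial_\nu f)+\partial_\lambda\xi^\sigma_f\,\partial_\sigma A_\mu .
\ee
So $\Delta_f\chi$ contains no second derivatives of $A$, and~\eqref{cf} does not depend on the extension. Eqs.~\eqref{cov}, \eqref{dens} and~\eqref{chiphi} give, on $\Sigma$,
\be\label{dLprime}
\delta_f\sL'=\partial_\mu(\xi^\mu_f\sL')-M\chi\,\Delta_f\chi=\partial_\mu(\xi^\mu_f\sL')+c_f\,\phi^1 .
\ee

\noindent\textbf{Remark \#2.} By construction,
\be
\cH=\big[\Pi^\mu\dot A_\mu-\sL'\big]_{\dot A=v},\qquad\cD^\nu\partial_\nu f=\big[\Pi^\mu\delta_fA_\mu-\xi^0_f\sL'\big]_{\dot A=v}.
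\ee
The velocity enters $\delta_fA_\mu$ only through the term $\xi^0_f\dot A_\mu$. So the derivatives of both square brackets with respect to $\dot A_\mu$ are multiples of $\Pi^\mu-\partial\sL'/\partial\dot A_\mu$, which vanishes at $\dot A=v$. In computing a first variation of $H$ or $G_f$, we may therefore give $\dot A$ any variation we like.

\medskip
\noindent\textbf{Proof.} By Remark \#2,
\be
\frac{\delta H}{\delta\Pi^\mu}=\dot A_\mu,\qquad\frac{\delta G_f}{\delta\Pi^\mu}=-\delta_fA_\mu .
\ee
Next we keep $\Pi$ fixed and apply to the extended field either a gauge variation or a time translation. Remark \#2 gives
\begin{align}
\frac{\partial G_f}{\partial t}+\int\frac{\delta G_f}{\delta A_\mu}\,\dot A_\mu&=-\int\big(\Pi^\mu\,\partial_0\delta_fA_\mu-\partial_0(\xi^0_f\sL')\big),\label{B1}\\
\int\frac{\delta H}{\delta A_\mu}\,\delta_fA_\mu&=\int\big(\Pi^\mu\,\partial_0\delta_fA_\mu-\delta_f\sL'\big),\label{B2}\\
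\int\frac{\delta G_f}{\delta A_\mu}\,\delta_gA_\mu&=-\int\big(\Pi^\mu\,\delta_g\delta_fA_\mu-\xi^0_f\,\delta_g\sL'\big).\label{B3}
\end{align}
Adding~\eqref{B1} and~\eqref{B2}, and using~\eqref{dLprime}, we get
\be
\frac{\partial G_f}{\partial t}+\{G_f,H\}_\ps=\int\big(\partial_0(\xi^0_f\sL')-\delta_f\sL'\big)=-\phi^1[c_f],
\ee
where a spatial divergence was dropped. This is~\eqref{key1}.

From~\eqref{B3} and the closure of the gauge algebra,
\be\label{B4}
\{G_f,G_g\}_\ps=\int\big(-\Pi^\mu\delta_{\{f,g\}}A_\mu+\xi^0_g\,\delta_f\sL'-\xi^0_f\,\delta_g\sL'\big).
\ee
The Jacobi identity gives $\xi^\mu_g\partial_\mu\xi^0_f-\xi^\mu_f\partial_\mu\xi^0_g=\xi^0_{\{f,g\}}$, and therefore
\be\label{B5}
\xi^0_g\,\partial_\mu(\xi^\mu_f\sL')-\xi^0_f\,\partial_\mu(\xi^\mu_g\sL')=\xi^0_{\{f,g\}}\sL'+\partial_\mu\big[(\xi^0_g\xi^\mu_f-\xi^0_f\xi^\mu_g)\sL'\big].
\ee
The square bracket vanishes identically for $\mu=0$, so the last term is a spatial divergence. Substituting~\eqref{dLprime} and~\eqref{B5} in~\eqref{B4}, we arrive at~\eqref{key2}. Q.E.D.

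\section{Proof of the relations~\eqref{SW} and~\eqref{hess}}\label{AppC}

Let $\det Q\neq0$, and for the moment define $R:=1-\cF\Theta(y)$. Along $\Gamma_A$ consider the vectors $Z_a:=-X_{\psi_a}+\cF_{ac}X_{y^c}$. By~\eqref{ybr} and~\eqref{psibr},
\be
Z_a\psi_b=0,\qquad Z_ax^\mu=e^\mu_a,\qquad Z_ay^b=R_a{}^b .
\ee
So the $Z_a$ are tangent to $\Gamma_A$, and $e^\mu_a\partial_\mu Y^b=R_a{}^b$. In particular $R$ is invertible. Further,
\be
(RFR^T)_{ab}=\omega(Z_a,Z_b)=(-\dd\psi_a+\cF_{ac}\,\dd y^c)(Z_b)=(\cF R^T)_{ab}.
\ee
Thus $\cF=RF$, and $R(1+F\Theta)=R+\cF\Theta=1$.

The matrix of the brackets of $(x,p)$ has determinant $(\det\gamma)^2$. On $\Gamma_A$, that of $(y,\psi)$ has determinant
\be
\det\begin{pmatrix}-\Theta&1\\-1&\cF\end{pmatrix}=\det R .
\ee
The Jacobian of $(x,p)\mapsto(y,\psi)$ on $\Gamma_A$ equals $\det(\partial Y/\partial x)\det\rho$. Hence $\det R=M^{-2}\det(\partial Y/\partial x)^2$, which completes the proof of~\eqref{SW}.

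To prove~\eqref{hess}, denote $\dd/\dd s$ by a prime, so that $F'=\zeta\tau^T-\tau\zeta^T$. The matrix $T:=\Theta R=\Theta-\Theta\cF\Theta$ is antisymmetric, and therefore
\be
F'TF'=jF',\qquad j:=\tau^TT\zeta=\tfrac12\,\mathrm{tr}(F'T).
\ee
From $R'=-RF'T$ and $R^T=1-\Theta\cF$ we find
\be
\cF'=RF'R^T,\qquad\cF''=-2j\cF',\qquad J'=jJ,\qquad j'=-j^2,\qquad J''=0 .
\ee
In the second derivative of~\eqref{Lambda} the terms containing $\cF^{ab}\cF'_{ab}$ cancel, leaving
\be
\Lambda''=-\tfrac12\,J\,\cF'_{ab}\cF'^{\,ab},\qquad\cF'=(R\zeta)\wedge(R\tau).
\ee
By~\eqref{SW}, the components of the metric in the coordinates $y$ are $\sg^{cd}=\eta^{ab}R_a{}^cR_b{}^d$. This gives~\eqref{hess}. Q.E.D.

\end{document}
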